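\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ecal}{\mathcal E}
\newcommand{\fcal}{\mathcal F}
\newcommand{\kcal}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\epi}{epi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Convex sets that satisfy Flandrin's inequality]{Scaling limits at the
boundary and the convex sets that satisfy Flandrin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flandrin conjectured that the Wigner distribution of a normalized state has
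integral at most $1$ over every convex subset of the phase plane. This is true
for ellipses and false for large squares. We study which convex sets satisfy
it. The principal result is a rigidity theorem: the epigraph of a continuous
function on $\R$ satisfies the inequality only if it is a half-plane or the
interior of a parabola. Together with a scaling analysis at the boundary, this
decides the semi-classical form of the conjecture for every planar convex body.
The maximal integral tends to $1$ under dilation if and only if the slope of
the boundary is a symmetric homeomorphism. As an application we answer a
question of Lerner on $\ell^p$ balls. All large balls violate the inequality,
in every dimension and for every $p\ne2$, and in the plane we identify the
limit of the maximal integral for $1<p<\infty$. We also show that a planar body
whose large dilates satisfy the inequality exactly is real analytic and
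positively curved.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the amount of a Wigner distribution that a convex set can hold.
For Schwartz functions $f,g$ on $\R^n$ let
\[
W_{f,g}(x,\xi)=\frac1{(2\pi)^n}\int_{\R^n}f(x+t/2)\,\overline{g(x-t/2)}\,
e^{-it\cdot\xi}\,dt,\qquad W_f=W_{f,f},
\]
and for a measurable set $\Omega\subset\R^{2n}$ put
\[
\ecal(\Omega)=\sup_{\|f\|_2=1}\int_\Omega W_f\,dx\,d\xi .
\]
This is the top of the spectrum of the Weyl quantization of $\one_\Omega$. The
function $W_f$ has total integral $1$ but can be negative, so $\ecal(\Omega)$
can exceed $1$. We refer to
\begin{equation}\label{FL}
\ecal(\Omega)\le1
\end{equation}
as \emph{Flandrin's inequality}. Except in Theorem \ref{LP} we take $n=1$.

Flandrin \cite{Fl} proved \eqref{FL} for discs and conjectured it for all
convex sets. It also holds for the interior of a parabola
\cite[Chapter 4]{Le} and for Euclidean balls in all dimensions \cite{LO}. The
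conjecture itself is false. After work of Wood and Bracken \cite{WB} on
hyperbolic regions, Delourme, Duyckaerts and Lerner \cite{DDL} disproved it for
large squares by a rigorous numerical argument, and Lerner \cite[Chapter 5]{Le}
gave a proof by explicit diagonalization. As far as we know, the published
counterexamples are hyperbolic regions, sets with a corner, and small
perturbations of these. This leaves the problem of deciding which convex sets
satisfy \eqref{FL}. The case of $\ell^p$ balls is singled out in \cite{DDL} and
is among the open questions of \cite[Chapter 8]{Le}. Whether \eqref{FL} holds
with a larger constant is a separate question, discussed in
\cite{DDL,Le,BGNO}, which plays no role here.

The case of the disc is related to the scaling analysis of the harmonic oscillator around
its caustic by Hanin, Zelditch and Zhou \cite{HZZ}. Let $h_N$ be the $N$th
Hermite function on $\R$, and let $\Pi_N$ be the kernel of the $N$th eigenspace
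projection of the isotropic oscillator on $\R^2$. Mehler's formula gives
(Appendix \ref{APP})
\begin{equation}\label{DISC}
1-\int_{x^2+\xi^2<r^2}W_{h_N}=\pi\big(\Pi_N(y,y)+\Pi_{N-1}(y,y)\big),
\qquad |y|=r .
\end{equation}
So the boundary of the disc plays the part of the caustic. By
\cite[Theorem 1.1]{HZZ}, the right side has a scaling limit in a tube of
relative width $\hbar^{2/3}$ around it, where $\hbar\sim1/N$. The limit is the
weighted Airy function
\[
\Ai_{-1}(s)=\int_s^\infty\Ai(t)\,dt .
\]
The same rescaling turns the disc into the interior of a parabola, and the
positivity of $\Ai_{-1}$ is inequality \eqref{FL} for that set.

We apply an analogous rescaling to the boundary of an arbitrary convex set. Other
limits than the parabola then appear, and our main result says that every
curved one violates \eqref{FL}. Write $\epi\phi=\{(x,\xi):\xi>\phi(x)\}$.

\begin{theo}\label{RIGID}
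Let $\phi:\R\to\R$ be continuous. Then $\ecal(\epi\phi)\le1$ if and only if
\[
\phi(x)=c_2x^2+c_1x+c_0\quad\text{with } c_2\ge0 .
\]
\end{theo}

No convexity, smoothness or growth condition is assumed. The theorem leads to a
complete list of the unbounded convex sets that satisfy \eqref{FL} at every
scale.

\begin{cor}\label{UNBDD}
Let $K\subset\R^2$ be open, convex and unbounded. Then $\ecal(\lambda K)\le1$
for all $\lambda>0$ if and only if $K$ is the plane, a half-plane, a strip or
the interior of a parabola.
\end{cor}

\begin{remark}
The choices $\phi(x)=|x|$ and $\phi(x)=\sqrt{c+x^2}$ recover the failure of
\eqref{FL} for the quarter-plane and for hyperbolas. For these two the first
step of the proof, Proposition \ref{ENTIRE}, is enough, and no spectrum has to
be computed.
\end{remark}

\subsection{Large convex bodies}
Let $\Omega\subset\R^2$ be a convex body. Dilating $\Omega$ by
$\lambda\to\infty$ is the semi-classical limit with $\hbar=\lambda^{-2}$. In
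any rotated coordinate system, $\Omega$ projects onto an open interval $I$ of
the $x$-axis, and its lower boundary is the graph of a convex function
$\phi:I\to\R$. We call $\phi$ a \emph{chart}. Finitely many charts cover
$\partial\Omega$. We call $\Omega$ \emph{asymptotically parabolic} if every
chart is $C^1$ and strictly convex and satisfies
\begin{equation}\label{SYM}
\lim_{t\to0}\frac{\phi'(x+t)-\phi'(x)}{\phi'(x)-\phi'(x-t)}=1
\qquad\text{locally uniformly in }x\in I .
\end{equation}
In the language of \cite{GS}, $\phi'$ is a symmetric homeomorphism.

\begin{theo}\label{BODY}
Let $\Omega\subset\R^2$ be a convex body. If $\Omega$ is asymptotically
parabolic, then $\ecal(\lambda\Omega)\to1$ as $\lambda\to\infty$. If it is not,
then $\limsup_{\lambda\to\infty}\ecal(\lambda\Omega)>1$.
\end{theo}

\begin{remark}
Condition \eqref{SYM} holds when $\partial\Omega$ is $C^2$ with positive
curvature. A single corner, segment, jump of the curvature, or zero of finite
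order of the curvature puts $\Omega$ in the second case.
\end{remark}

\subsection{Application to $\ell^p$ balls}
Let $B_p^{2n}$ be the unit ball of the $\ell^p$ norm on $\R^{2n}$. Lerner's
question concerns the spectrum of the quantization of $\lambda B_p^{2n}$ for
$p\neq2$, already for $n=1$, and the behavior of its upper end as
$\lambda\to\infty$. Put
\[
e_p=\ecal\big(\{\xi>|x|^p\}\big)\quad(1\le p<\infty),\qquad e_\infty=e_1 .
\]

\begin{theo}\label{LP}
Let $p\in[1,\infty]$, $p\ne2$. For every $n\ge1$,
\[
\liminf_{\lambda\to\infty}\ecal(\lambda B_p^{2n})\ge e_p>1 .
\]
If $n=1$ and $1<p<\infty$, then
$\lim_{\lambda\to\infty}\ecal(\lambda B_p^{2})=e_p<\infty$.
\end{theo}

Thus the Euclidean ball is the only $\ell^p$ ball whose large dilates satisfy
\eqref{FL}.

\subsection{The exact inequality on convex bodies}
Theorem \ref{BODY} allows an error $o(1)$. Without that error the restriction
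on the boundary is much stronger.

\begin{theo}\label{ANALYTIC}
Let $\Omega\subset\R^2$ be a convex body with $\ecal(\lambda\Omega)\le1$ for
all sufficiently large $\lambda$. Then $\partial\Omega$ is a real analytic
curve with positive curvature.
\end{theo}

So if $\partial\Omega$ is smooth and positively curved but not analytic, then
$\ecal(\lambda\Omega)$ tends to $1$ and yet exceeds $1$ for arbitrarily large
$\lambda$.

\begin{remark}
Theorem \ref{ANALYTIC} is only a necessary condition. We do not decide whether
some analytic body other than an ellipse satisfies \eqref{FL} at all scales.
Nor do we find the limit in Theorem \ref{LP} when $n\ge2$ or
$p\in\{1,\infty\}$.
\end{remark}

\subsection{Outline of the proofs}
Inequality \eqref{FL} says that the quantization of the complement of $\Omega$
is a positive form. In Section \ref{S:RIGID} we test this form on narrow
Gaussians centered at complex points. The Cauchy--Schwarz inequality controls
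the off-diagonal values by the diagonal ones, which involve $\phi$ only on the
real axis. It follows that $\phi$ is entire, and that $(\phi(m)-\phi(0))/m$
maps the upper half-plane into itself up to a logarithmic error. This forces
$\phi$ to be quadratic. The pattern of the argument, from positivity to an
entire function to a quadratic, is that of Hudson's theorem on nonnegative
Wigner functions \cite{Hu} and of Marcinkiewicz's theorem on characteristic
functions \cite{Lu}. The coefficient estimate we use is Rogosinski's for
typically real functions \cite{Ro}.

Section \ref{S:LOC} shows that the scaling limits of the boundary control
$\ecal(\lambda\Omega)$ from above. As in \cite{HZZ}, we separate a critical
scale, at which a limiting model appears, from the larger scales, at which
oscillation takes over. Here the critical scale varies along the boundary, and
the two regimes are joined by the IMS localization formula \cite{CFKS}.
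Theorems \ref{BODY} and \ref{LP} follow in Section \ref{S:BODY}. In Section
\ref{S:AN} we test positivity on Hermite functions. This produces a Schwarz
function on the outer side of the boundary, and analyticity follows by
reflection, as in the simplest case of Sakai's theorem \cite{Sa}.

\subsection*{Notation}
Convex sets are open and nonempty, and a body is a bounded convex set. Sets
converge when their indicator functions converge in $L^1_{\rm loc}$. Every
sequence of convex sets that contain a fixed disc has a subsequence converging
to a convex set. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of
$\hbar$ and of the intervals under consideration.

\section{Background}

We use the Weyl calculus as presented in \cite{Fo,Zw}.

\subsection{Properties of $\ecal$}
The following three facts are used throughout.

First, $\ecal$ is invariant under affine symplectic maps. In the plane, complex
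conjugation of $f$ adds the reflection $\xi\mapsto-\xi$. Hence for every
invertible affine map $A$ of $\R^2$,
\begin{equation}\label{INV}
\ecal(A\Omega)=\ecal\big(|\det A|^{1/2}\,\Omega\big).
\end{equation}
Second, $W_f$ is integrable, so
\begin{equation}\label{LSC}
\Omega_j\to\Omega\quad\Longrightarrow\quad
\ecal(\Omega)\le\liminf_j\ecal(\Omega_j).
\end{equation}
Third, $\ecal(\Omega)\le1$ if and only if the Hermitian form
$P(f,g)=\int_{\Omega^c}W_{f,g}$ is positive semidefinite. In that case
\begin{equation}\label{CS}
|P(f,g)|^2\le P(f,f)\,P(g,g).
\end{equation}

Let $\fcal$ be the class of convex sets $K\subset\R^2$ with
$\ecal(\lambda K)\le1$ for all $\lambda>0$. By \eqref{INV} and \eqref{LSC},
$\fcal$ is invariant under invertible affine maps and closed under limits.

\subsection{Semi-classical Weyl operators}
The operator $\Op_\hbar(a)$ has kernel
\[
\frac1{2\pi\hbar}\int a\Big(\frac{x+y}2,\xi\Big)e^{i(x-y)\xi/\hbar}\,d\xi .
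\]
For bounded $\Omega$, the top of the spectrum of $\Op_\hbar(\one_\Omega)$ is
$\ecal(\hbar^{-1/2}\Omega)$. We have
\begin{equation}\label{REFL}
\Op_\hbar(a)=\frac1{\pi\hbar}\int a(z)R_z\,dz,\qquad
\|\Op_\hbar(a)\|\le(2\pi\hbar)^{-1/2}\|a\|_2,
\end{equation}
where $R_z$ is the unitary involution that quantizes the reflection of phase
space about $z$. The product $R_zR_{z'}$ is a unimodular multiple of the
unitary $\tau_{2(z-z')}$, where $\tau_w$ quantizes translation by $w$. The
Hilbert--Schmidt norm of $\int G(w)\tau_w\,dw$ is $(2\pi\hbar)^{1/2}\|G\|_2$.

\subsection{The kernel of an epigraph}
Integrating in $\xi$ shows that $\Op_\hbar(\one_{\epi\phi})$ has kernel
\begin{equation}\label{KER}
\tfrac12\delta(x-y)+\mathrm{p.v.}\,k_\hbar(x,y),\qquad
k_\hbar(x,y)=\frac{i}{2\pi}\,\frac{e^{i(x-y)\phi(\frac{x+y}2)/\hbar}}{x-y}.
\end{equation}
Let $J$ be a compact interval. The compression of this operator to $L^2(J)$
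depends only on $\phi|_J$. For $\phi=0$ it has norm at most $1$. Replacing
$\phi$ by $\tilde\phi$ changes it by an operator of norm at most
\begin{equation}\label{PERT}
\frac{|J|}{2\pi\hbar}\,\sup_J|\phi-\tilde\phi| .
\end{equation}
Adding an affine function to $\phi$ conjugates it by a unimodular function.

\section{Unbounded sets: Proofs of Theorem \ref{RIGID} and Corollary
\ref{UNBDD}}\label{S:RIGID}

If $\phi$ is affine, the quantization of $\epi\phi$ is an orthogonal
projection. The case $c_2>0$ is recalled in Appendix \ref{APP}. For the
converse we assume, until the end of Section \ref{S:COMPL}, that
$\ecal(\epi\phi)\le1$.

\subsection{Analytic continuation}

\begin{prop}\label{ENTIRE}
The function $\phi$ extends to an entire function. If $z=a+ib$ and $w=a'+ib'$
with $b,b'>0$, and if
\[
m=\frac{z+\bar w}2,\qquad \tau=-i(z-\bar w),
\]
then
\begin{equation}\label{KEY}
\Re\big(\tau\phi(m)\big)\le b\,\phi(a)+b'\phi(a')
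+\log\frac{|\tau|}{2\sqrt{bb'}} .
\end{equation}
\end{prop}

\begin{proof}
Put $f_z(x)=\epsilon^{-1/2}e^{-(x-z)^2/2\epsilon}$ and
$\gamma_\epsilon(u)=(\pi\epsilon)^{-1/2}e^{-u^2/\epsilon}$. A Gaussian integral
gives
\[
W_{f_z,f_w}(x,\xi)=\gamma_\epsilon(x-m)\,e^{\tau\xi-\epsilon\xi^2}.
\]
Hence $P(f_z,f_w)$ is the entire function of $(m,\tau)$ given by
\[
\kcal_\epsilon(m,\tau)=\int_\R\gamma_\epsilon(x-m)F_\epsilon(x,\tau)\,dx,
\qquad
F_\epsilon(x,\tau)=\int_{-\infty}^{\phi(x)}e^{\tau\xi-\epsilon\xi^2}\,d\xi .
\]

Suppose first that $m$ is real and $\sigma=\Re\tau>0$. For all $x$ we have
$|F_\epsilon|\le(\pi/\epsilon)^{1/2}e^{\sigma^2/4\epsilon}$. The mass of
$\gamma_\epsilon$ outside $[-\sigma,\sigma]$ is at most
$e^{-\sigma^2/\epsilon}$. So the region $|x-m|>\sigma$ contributes $o(1)$ as
$\epsilon\to0$. On compact sets $F_\epsilon$ converges uniformly to
$e^{\tau\phi(x)}/\tau$. Therefore
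\begin{equation}\label{REAL}
\kcal_\epsilon(m,\tau)\longrightarrow e^{\tau\phi(m)}/\tau
\end{equation}
locally uniformly for $m\in\R$ and $\Re\tau>0$.

The diagonal $z=w$ corresponds to $m=a$ and $\tau=2b$, so \eqref{REAL} applies
to it. By \eqref{CS}, the functions $\kcal_\epsilon$ are then locally uniformly
bounded, as $\epsilon\to0$, on
\[
\{b,b'>0\}=\{(m,\tau):|\Im m|<\tfrac12\Re\tau\}.
\]
By Montel's theorem a subsequence converges there to a holomorphic function
$\kcal$.

For real $\tau>0$, the function $H_\tau=\tau\kcal(\cdot,\tau)$ is holomorphic
in the strip $|\Im m|<\tau/2$ and equals $e^{\tau\phi}$ on $\R$. So $\phi$ is
real analytic, and $H_\tau'/(\tau H_\tau)$ continues $\phi'$ meromorphically to
the strip. These continuations agree where they overlap, so $\phi'$ is
meromorphic on $\C$. A pole would be simple, and its residue would lie in
$\tau^{-1}\{1,2,\dots\}$ for every large $\tau$. This is impossible, so $\phi$
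is entire.

It follows that $\kcal=e^{\tau\phi(m)}/\tau$ on the whole domain. The limit of
\eqref{CS} reads
\[
\frac{e^{2\Re(\tau\phi(m))}}{|\tau|^2}\le
\frac{e^{2b\phi(a)}}{2b}\cdot\frac{e^{2b'\phi(a')}}{2b'},
\]
which is \eqref{KEY}.
\end{proof}

In \eqref{KEY} take $a=a'$ and $b-b'=2y$, divide by $\tau=b+b'$ and let
$\tau\to\infty$. This gives
\begin{equation}\label{RIDGE}
\Re\phi(a+iy)\le\phi(a),\qquad a,y\in\R .
\end{equation}
Expanding at $y=0$ shows that $\phi''\ge0$ on $\R$.

\subsection{A bound for the second derivative}

\begin{lem}\label{SECOND}
There is an absolute constant $C_0\geq1$ such that, for all $a\in\R$ and
$\rho>0$,
\[
\sup_{m\in\C,\ |m-a|\le\rho/2}|\phi''(m)|\le C_0\,\phi''(a)
+\frac{C_0}{\rho^3}\log\Big(2+\rho^3\sup_{[a-2\rho,\,a+2\rho]}\phi''\Big).
\]
\end{lem}

\begin{proof}
Let $\ell$ be the tangent line of $\phi$ at $a$. By \eqref{INV} we may replace
$\phi$ by $u\mapsto\rho\,(\phi-\ell)(a+\rho u)$. So we assume $a=0$, $\rho=1$
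and $\phi(0)=\phi'(0)=0$. Put
\[
B=\sup_{[-2,2]}\phi\le2\sup_{[-2,2]}\phi'' .
\]
By \eqref{RIDGE}, $\Re\phi\le B$ on $|m|\le2$. The Borel--Carath\'eodory
inequality then gives $|\phi|\le2B$ on $|m|\le1$.

Let $m=\alpha+iy$ with $|m|=1$ and $y\ge0$, and let $\eta=1/(1+B)$. Apply
\eqref{KEY} with $z=i(2y+\eta)$ and $w=2\alpha+i\eta$. Then
$\tau=2i\bar m+2\eta$, so $|\tau|\le4$. With $q(m)=\phi(m)/m=\bar m\phi(m)$ we
obtain
\[
-2\Im q(m)+2\eta\Re\phi(m)\le\eta B+\log(2/\eta).
\]
Hence $\Im q\ge-E$ on the upper unit half-circle, where
$E=\frac12\big(5+\log(2+2B)\big)$.

Write $q(m)=\sum_{k\ge1}q_km^k$. The $q_k$ are real and $q_1=\phi''(0)/2$.
Since $k\sin\theta\pm\sin k\theta\ge0$ on $[0,\pi]$,
\[
kq_1\pm q_k=\frac2\pi\int_0^\pi\Im q(e^{i\theta})\,
(k\sin\theta\pm\sin k\theta)\,d\theta\ge-3kE .
\]
Thus $|q_k|\le k(q_1+3E)$. Summing the series
$\phi''(m)=\sum_k k(k+1)q_km^{k-1}$ for $|m|\le\frac12$ proves the lemma.
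\end{proof}

\subsection{Completion of the proof of Theorem \ref{RIGID}}\label{S:COMPL}
We may assume that $\phi''$ is not identically zero. We first show that it is
bounded on $\R$. Fix $D\ge3$ with $C_0(8/9)^D\le\frac12$, and let $R>0$. Let
$x_0\in(-R,R)$ maximize $(R-|x|)^D\phi''(x)$ on $[-R,R]$, and put
\[
N=\phi''(x_0),\qquad\delta=R-|x_0|,\qquad\rho=\delta/4 .
\]
Let $a$ be the point of $[x_0-\rho/2,x_0+\rho/2]$ nearest to $0$. On
$[a-2\rho,a+2\rho]$ we have $R-|x|\ge\delta/2$, so $\phi''\le2^DN$ there. If
$a\ne0$, then $R-|a|=9\delta/8$, so $C_0\phi''(a)\le N/2$. Whether or not
$a=0$, Lemma \ref{SECOND} gives
\[
N\le\tfrac12N+C_0\phi''(0)+C_0\rho^{-3}\log(2+2^D\rho^3N).
\]
There is an absolute constant $C$ with $C_0\log(2+2^Dt)\le t/4+C$ for $t\ge0$.
Hence $N\le4C_0\phi''(0)+C'\delta^{-3}$. For $|x|<R$ this yields
\[
(R-|x|)^D\phi''(x)\le\delta^DN\le4C_0\phi''(0)R^D+C'R^{D-3}.
\]
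Letting $R\to\infty$ gives $\phi''\le4C_0\phi''(0)$ on $\R$.

Now apply Lemma \ref{SECOND} with $a=0$ and let $\rho\to\infty$. The entire
function $\phi''$ is bounded on $\C$, so it is a nonnegative constant. \qed

\subsection{Proof of Corollary \ref{UNBDD}}
The quantization of the plane, a half-plane or a strip is an orthogonal
projection. So the listed sets belong to $\fcal$.

Conversely, let $K\in\fcal$ be unbounded. If $K$ contains a line, it is the
plane, a half-plane or a strip. Otherwise $K$ contains a ray, which we take to
point vertically upward. Then
\[
K=\{x\in I,\ \xi>\phi(x)\}
\]
for an open interval $I$ and a finite convex function $\phi$. If $I=\R$,
Theorem \ref{RIGID} applies.

Suppose that $I\ne\R$. After an affine map, $0$ is the right endpoint of $I$
and $\phi$ is strictly increasing on some interval $(-\delta,0)$. For small
$r>0$ put
\[
\psi_r(u)=\frac{\phi(ru)-\phi(-r)}{\phi(-r)-\phi(-2r)},\qquad u\in r^{-1}I .
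\]
The epigraph $K_r$ of $\psi_r$ is an affine image of $K$. We have
$\psi_r(-2)=-1$ and $\psi_r(-1)=0$. Convexity and monotonicity give
$\psi_r(u)\ge u$ on $r^{-1}I$, and $\psi_r\le0$ on $(-\delta/r,-1)$. So along a
sequence $r\to0$, the sets $K_r$ converge to some $K'\in\fcal$ with
\[
\{u<-1,\ \xi>0\}\subset K'\subset\{u<0,\ \xi>u\}.
\]
Take the direction $(-1,1)$ as vertical. The first inclusion shows that $K'$ is
the epigraph of a Lipschitz function on $\R$. The second shows that this
function is not affine. This contradicts Theorem \ref{RIGID}. \qed

\section{Localization at the critical scale}\label{S:LOC}

Let $\phi$ be a $C^1$ strictly convex function on an open interval $I$, and let
$\mu$ be the measure $\phi''$. We call $\phi$ \emph{doubling} if for each
compact interval $I_0\subset I$ there is $D\geq1$ such that
$\mu(J)\le D\mu(J')$ for all adjacent intervals $J,J'\subset I_0$ of equal
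length. Repeated bisection then gives, with $\kappa=\log_2(1+D)\ge1$,
\begin{equation}\label{DBL}
\mu(J')\gtrsim\big(|J'|/|J|\big)^\kappa\mu(J)\qquad
\text{for intervals }J'\subset J\subset I_0 .
\end{equation}
A \emph{scaling limit} of $\phi$ is a locally uniform limit $\psi:\R\to\R$ of
functions
\begin{equation}\label{PSI}
\psi_j(u)=s_j^{-1}(\phi-\ell_j)(x_j+t_ju).
\end{equation}
Here $s_j>0$, $t_j\downarrow0$, the $x_j$ stay in a compact subset of $I$, and
$\ell_j$ is a supporting line of $\phi$ at $x_j$.

\begin{prop}\label{LOC}
Suppose that $\partial\Omega$ is covered by finitely many doubling charts. Let
$\ecal_*\ge1$ be an upper bound for $\ecal(\epi\psi)$ over all their scaling
limits $\psi$, possibly infinite. Then
$\limsup_{\lambda\to\infty}\ecal(\lambda\Omega)$ is finite and at most
$\ecal_*$.
\end{prop}

The size of an interval $J$ is measured by
\[
\Lambda(J)=|J|^2\mu(J)/\hbar .
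\]
The critical scale is $\Lambda(J)=1$. For a smooth positively curved boundary
this describes an arc of length about $\hbar^{1/3}$, which departs from its
chord by about $\hbar^{2/3}$.

\subsection{Two lemmas}
The first lemma gives decay above the critical scale.

\begin{lem}\label{DECAY}
Let $\phi$ be doubling. Let $Q,Q'\subset I_0$ be intervals of length $R$ at
distance $R$ or $2R$, and let $J$ be their convex hull. The operator $S$ with
kernel $\one_Q(x)k_\hbar(x,y)\one_{Q'}(y)$ satisfies
$\|S\|\lesssim\Lambda(J)^{-1/(4\kappa)}$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(J)$. After subtracting an affine function we may assume
$|\phi'|\le\mu(J)$ on $J$. For $x,x'\in Q$ the kernel of $SS^*$ is
\[
\frac1{4\pi^2}\int_{Q'}\frac{e^{i\theta(y)}\,dy}{(x-y)(x'-y)},\qquad
\hbar\,\theta(y)=(x-y)\phi(m)-(x'-y)\phi(m'),
\]
where $m=(x+y)/2$ and $m'=(x'+y)/2$. Differentiation gives
\[
\hbar\,\theta'(y)=\Big[(s-y)\phi'(s)-\phi(s)\Big]_{s=m'}^{s=m}
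=\int_{m'}^m(s-y)\,d\mu(s).
\]
The first expression shows that $\theta'$ is continuous, with total variation
$\lesssim\Lambda/R$ on $Q'$. In the second, $s-y$ has a fixed sign and
$|s-y|\ge R/2$. Put $\delta=|x-x'|/R$. By \eqref{DBL},
$|\theta'|\gtrsim\delta^\kappa\Lambda/R$.

The amplitude has supremum and total variation $\lesssim R^{-2}$. One
integration by parts, together with the trivial bound, shows that the kernel of
$SS^*$ is
\[
\lesssim R^{-1}\min\big(1,\Lambda^{-1}\delta^{-2\kappa}\big).
\]
Schur's test gives $\|SS^*\|\lesssim\Lambda^{-1/(2\kappa)}$.
\end{proof}

The second lemma allows us to cut a body into pieces.

\begin{lem}\label{CUT}
Let $\Omega$ be a strictly convex body and let $\chi\in C_c^\infty(\R^2)$. Then,
as $\hbar\to0$,
\[
\big\|\Op_\hbar(\chi)\Op_\hbar(\one_\Omega)\Op_\hbar(\chi)
-\Op_\hbar(\chi^2\one_\Omega)\big\|\longrightarrow0 .
\]
\end{lem}

\begin{proof}
For $v\in\R^2$ put
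$\omega_\hbar(v)=\|\Op_\hbar(\one_{\Omega+\hbar v}-\one_\Omega)\|$. Let $\nu$
be the outer normal and $\sigma$ the arc length on $\partial\Omega$.
Differentiate $\one_{\Omega+s\hbar v}$ in $s\in[0,1]$ and use \eqref{REFL}.
This gives $\omega_\hbar(v)\le\|A\|/\pi$, where
\[
A=\int_{\partial\Omega}(v\cdot\nu(z))\,R_z\,d\sigma(z).
\]
In particular $\omega_\hbar(v)\lesssim|v|$.

By strict convexity, the map $(z,z')\mapsto2(z-z')$ on
$\partial\Omega\times\partial\Omega$ has nonzero Jacobian almost everywhere. So
it pushes $\sigma\times\sigma$ forward to a density $F\in L^1(\R^2)$, and
\[
A^2=\int G_\hbar(w)\tau_w\,dw\qquad\text{with } |G_\hbar|\le|v|^2F .
\]
Use the $L^1$ bound where $F>N$ and the Hilbert--Schmidt bound where $F\le N$.
Since $A$ is self-adjoint,
\[
\|A\|^2\le|v|^2\Big(\int_{F>N}F+\big(2\pi\hbar N\|F\|_1\big)^{1/2}\Big).
\]
Letting $\hbar\to0$ and then $N\to\infty$ shows that $\omega_\hbar(v)\to0$.

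Now write $\chi(z)=\int\hat\chi(v)e^{iv\cdot z}dv$, and let $U_v$ be the
unitary operator $\Op_\hbar(e^{iv\cdot z})$. The Weyl composition formula gives
\[
U_v\Op_\hbar(a)U_{v'}=e^{i\hbar\gamma}
\Op_\hbar\big(e^{i(v+v')\cdot z}a(z-\hbar v'')\big).
\]
Here $\gamma$ is real with $|\gamma|\le|v||v'|$, and $v''$ is $(v-v')/2$
rotated by a right angle. The case $v=v'$ shows that multiplying a symbol by a
plane wave does not change the operator norm. So the norm in the lemma is at
most
\[
\iint|\hat\chi(v)||\hat\chi(v')|\,
\big(\omega_\hbar(v'')+\hbar|v||v'|\,\|\Op_\hbar(\one_\Omega)\|\big)\,dv\,dv' .
\]
This tends to $0$ by dominated convergence, because
$\|\Op_\hbar(\one_\Omega)\|\lesssim\hbar^{-1/2}$.
\end{proof}

\subsection{The estimate in one chart}

\begin{lem}\label{CHART}
Let $\phi$ be one of the charts in Proposition \ref{LOC}, and let $I_1\subset I$
be a compact interval. Let $T$ be the compression of
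$\Op_\hbar(\one_{\epi\phi})$ to $L^2(I_1)$. Then, as $\hbar\to0$, $\|T\|$ stays
bounded and $T\le\ecal_*+o(1)$.
\end{lem}

\begin{proof}
Fix a compact interval $I_0\subset I$ that contains $I_1$ in its interior.

\emph{Step 1: cells.} Divide $I_0$, from left to right, into consecutive
intervals with $\Lambda=1$, which we call cells. A leftover piece at the right
end is irrelevant. The lengths of the cells tend to $0$ uniformly as
$\hbar\to0$. If $J,J'$ are adjacent cells with $|J'|\le|J|$, then
$\mu(J')\le D\mu(J)$, and so $|J'|\ge D^{-1/2}|J|$. Thus adjacent cells have
comparable lengths.

Let $r(x)$ be the length of the cell containing $x$. Let $s(x)$ be a continuous
function that is affine on each cell and maps the $i$th cell onto $[i,i+1]$.
Fix a real $\beta\in C_c^\infty(-1,1)$ with $\sum_i\beta(\cdot-i)^2=1$. For a
large integer $L$ put
\[
\beta_i(x)=\beta\big(s(x)/L-i\big).
\]

\emph{Step 2: the localization error.} The operator
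$T-\sum_i\beta_iT\beta_i$ has kernel
\begin{equation}\label{IMS}
\Big(1-\sum_i\beta_i(x)\beta_i(y)\Big)k_\hbar(x,y)
=\frac12\sum_i\big(\beta_i(x)-\beta_i(y)\big)^2k_\hbar(x,y).
\end{equation}
Up to a null set, $I_1\times I_1$ is the disjoint union of its Whitney squares
$Q\times Q'$. Here $Q,Q'$ are dyadic subintervals of $I_1$ of equal length that
do not touch, but whose parents do. Let $J$ denote their convex hull. Fix
$M\geq1$, and call the square \emph{far} if $\Lambda(J)\ge M$ and \emph{near}
otherwise.

Consider the squares with $2^k\le\Lambda(J)<2^{k+1}$. By \eqref{DBL},
$\Lambda(Q)$ and $\Lambda(Q')$ are comparable to $2^k$. Passing to the parent
multiplies $\Lambda$ by at least $4$, and each dyadic interval occurs in
boundedly many squares. So the intervals $Q$ of these squares have bounded
overlap, and so do the intervals $Q'$. By Lemma \ref{DECAY}, the restriction of
$k_\hbar$ to these squares defines an operator of norm
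$\lesssim2^{-k/(4\kappa)}$. Sum over $k$ and use
$\|\sum_i\beta_iS\beta_i\|\le\|S\|$. The far squares contribute
$O(M^{-1/(4\kappa)})$ to the norm of \eqref{IMS}.

Let $(x,y)$ lie in a near square. Since $\Lambda$ is superadditive, the
interval between $x$ and $y$ contains fewer than $M$ cells. So $r(x)$ and
$r(y)$ are comparable, with constants depending on $M$, and
\[
|x-y|\le C_Mr(x),\qquad|s(x)-s(y)|\le C_M|x-y|/r(x).
\]
The kernel \eqref{IMS} is then at most $C_M'L^{-2}/r(x)$ in modulus. Schur's
test gives, in total,
\begin{equation}\label{ERR}
\Big\|T-\sum_i\beta_iT\beta_i\Big\|\le CM^{-1/(4\kappa)}+C_M''L^{-2}.
\end{equation}

\emph{Step 3: rescaling.} Fix $L$ and consider the indices $i$ for which
$\beta_i$ is not zero on $I_1$. Each such $\beta_i$ is supported in a union
$J_i$ of $2L$ consecutive cells, and $\Lambda(J_i)\le C_L$. Let $x_i$ be the
center of $J_i$, let $t_i=|J_i|$, and let $\ell_i$ be the tangent line at
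$x_i$. Put
\[
\psi_{i,\hbar}(u)=\hbar^{-1}t_i\,(\phi-\ell_i)(x_i+t_iu).
\]
By \eqref{KER}, the compression of $\Op_\hbar(\one_{\epi\phi})$ to $L^2(J_i)$
is unitarily equivalent to the compression of
$\Op_1(\one_{\epi\psi_{i,\hbar}})$ to $L^2[-\frac12,\frac12]$.

The measure $\psi_{i,\hbar}''$ gives $[-\frac12,\frac12]$ the mass
$\Lambda(J_i)\le C_L$. By \eqref{DBL}, the convex functions $\psi_{i,\hbar}$
are therefore bounded on each compact set as $\hbar\to0$, uniformly in $i$.
Every sequence of them with $\hbar\to0$ has a subsequence that converges to a
scaling limit of $\phi$. By \eqref{PERT}, the compressions are uniformly
bounded and are at most $\ecal_*+o(1)$, uniformly in $i$.

Since $\sum_i\beta_i^2=1$, the same bounds hold for $\sum_i\beta_iT\beta_i$.
With \eqref{ERR} this bounds $\|T\|$. Letting $\hbar\to0$, then $L\to\infty$,
then $M\to\infty$ gives the second assertion.
\end{proof}

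\subsection{Proof of Proposition \ref{LOC}}
Cover $\overline\Omega$ by finitely many open discs $B_j$ of two kinds. In the
first kind, $B_j\subset\Omega$, and we put $\Omega_j=\R^2$. In the second, in
the coordinates of one of the charts, $\Omega$ agrees on $B_j$ with
\[
\Omega_j=\{x\in I_1,\ \xi>\phi(x)\},
\]
where $I_1\subset I$ is a compact interval whose interior contains the
projection of $\overline{B_j}$. Choose real $\chi_j\in C_c^\infty(B_j)$ with
$\sum\chi_j^2\le1$ everywhere and $\sum\chi_j^2=1$ on $\Omega$.

Let $\|f\|_2=1$ and $u_j=\Op_\hbar(\chi_j)f$. All errors below are uniform in
$f$. By Lemma \ref{CUT},
\[
\langle\Op_\hbar(\one_\Omega)f,f\rangle
=\sum_j\langle\Op_\hbar(\one_\Omega)u_j,u_j\rangle+o(1).
\]
For $z\notin B_j$, the supports of $\chi_j$ and $\chi_j(2z-\cdot)$ are at
distance $\gtrsim1+|z|$. By the calculus of symbols with disjoint supports,
\[
\Op_\hbar(\chi_j)R_z\Op_\hbar(\chi_j)
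=\Op_\hbar(\chi_j)\Op_\hbar\big(\chi_j(2z-\cdot)\big)R_z
\]
has norm $O(\hbar^N(1+|z|)^{-N})$ for every $N$. So by \eqref{REFL} we may
replace $\Omega$ by $\Omega_j$ in the $j$th term, with error $O(\hbar^\infty)$.

For a disc of the first kind the term is now $\|u_j\|_2^2$. For the second
kind, take a smooth cutoff $0\le\zeta(x)\le1$, supported in $I_1$ and equal to
$1$ on the projection of $B_j$. Every Schwartz seminorm of $u_j$ grows at most
like a power of $\hbar^{-1}$, and every Schwartz seminorm of $u_j-\zeta u_j$ is
$O(\hbar^\infty)$. So we may replace $u_j$ by $\zeta u_j$. By Lemma
\ref{CHART}, the term is bounded and is at most $\ecal_*\|u_j\|_2^2+o(1)$.

Finally, $\sum_j\|u_j\|_2^2\le1+O(\hbar)$ by the sharp G\aa rding inequality.
\qed

\section{Large bodies: Proofs of Theorems \ref{BODY} and \ref{LP}}
\label{S:BODY}

\subsection{Asymptotically parabolic bodies}
Dilates of $\Omega$ about an interior point converge to $\R^2$. So
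$\liminf\ecal(\lambda\Omega)\ge1$ by \eqref{LSC}.

Suppose that $\Omega$ is asymptotically parabolic. Each chart is doubling. For
short intervals this follows from \eqref{SYM}, and for the others from the
continuity and strict monotonicity of $\phi'$. If $\psi$ is a scaling limit,
then $\psi_j'\to\psi'$ wherever $\psi$ is differentiable. So \eqref{SYM} gives
\[
\psi'(u+t)-\psi'(u)=\psi'(u)-\psi'(u-t)\qquad\text{for almost all }(u,t).
\]
Hence $\psi$ is a convex polynomial of degree at most $2$, and
$\ecal(\epi\psi)\le1$. Proposition \ref{LOC} applies with $\ecal_*=1$. This
proves the first half of Theorem \ref{BODY}.

\subsection{The converse}
Assume that $\limsup\ecal(\lambda\Omega)\le1$. Let $\phi$ be a chart, and let
$x_j,t_j,\ell_j$ be as in \eqref{PSI}. Put
\[
s_j=\max_\pm\,(\phi-\ell_j)(x_j\pm t_j),
\]
and suppose that $s_j>0$. We claim that
\begin{equation}\label{PARAB}
\psi_j(u)\longrightarrow u^2\quad\text{locally uniformly on }\R .
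\end{equation}

Let $A_j$ be the affine map that carries the graph of $\phi$ to that of
$\psi_j$. Since $\phi$ is locally Lipschitz, $s_j\lesssim t_j$. So
$|\det A_j|=(s_jt_j)^{-1}\to\infty$, and the upper boundary of $A_j\Omega$
moves off to infinity. Pass to a subsequence along which $A_j\Omega$ converges
to a convex set $K$. By \eqref{INV}, \eqref{LSC} and our assumption,
$K\in\fcal$. Since $\psi_j\ge0$, and $\psi_j(u)\le|u|$ on $[-1,1]$,
\[
\{|u|<1,\ \xi>|u|\}\subset K\subset\{\xi>0\}.
\]
Corollary \ref{UNBDD} leaves only $K=\{\xi>cu^2\}$ with $c\ge0$. As the
$\psi_j$ are convex, they converge locally uniformly to $cu^2$. The
normalization $\max\psi_j(\pm1)=1$ gives $c=1$. This applies to every
subsequence, which proves \eqref{PARAB}. By convexity, the one-sided
derivatives of $\psi_j$ converge to $2u$.

If $\phi'$ had a jump at $x_0$, take $x_j=x_0$. Since $s_j\lesssim t_j$, the
jump of $\psi_j'$ at $0$ would stay away from zero. So every chart is $C^1$.

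If $\partial\Omega$ contained a segment, take a chart around an endpoint of a
maximal segment, and let $x_j$ be that endpoint. Then $s_j>0$, but $\psi_j$
vanishes on $[-1,0]$ or on $[0,1]$, contrary to \eqref{PARAB}. So every chart
is strictly convex, and $s_j>0$ holds automatically.

The quotient in \eqref{SYM} at $(x_j,t_j)$ equals $-\psi_j'(1)/\psi_j'(-1)$,
which tends to $1$. Thus $\Omega$ is asymptotically parabolic, and Theorem
\ref{BODY} is proved. \qed

\subsection{Proof of Theorem \ref{LP}}
Theorem \ref{RIGID} gives $e_p>1$ for $p\ne2$. By an area preserving dilation,
$\ecal(\{\xi>c|x|^p\})=e_p$ for all $c>0$. Product states show that
$\ecal(K\times\R^{2n-2})\ge\ecal(K)$. For the lower bound it is therefore
enough, by \eqref{LSC}, to find affine symplectic images of
$\lambda B_p^{2n}$ that converge to $\{\eta>c|u|^p\}\times\R^{2n-2}$. When
$p=\infty$ the exponent in this limit is to be read as $1$.

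For $1<p<\infty$ let $\gamma=(p-1)/(p+1)$. Put
\[
x_1=\lambda^\gamma u,\qquad\xi_1=-\lambda+\lambda^{-\gamma}\eta,
\]
and leave the other coordinates $z'$ unchanged. Since $p-1-\gamma=p\gamma$, the
defining inequality of the ball becomes
\[
|u|^p+\lambda^{-p\gamma}\|z'\|_p^p<p\,\eta+o(1)
\]
on compact sets. The limit is $\{p\,\eta>|u|^p\}\times\R^{2n-2}$.

For $p=\infty$, move the point $x_1=\xi_1=\lambda$, $z'=0$ to the origin. The
limit is $\{x_1<0,\ \xi_1<0\}$, a rotation of $\{\xi_1>|x_1|\}$ in the first
coordinate plane.

For $p=1$, move to the origin the point with $x_1=0$ and all other coordinates
equal to $\lambda/(2n-1)$. The limit is $\{\eta>|u|\}$, where $u=-x_1$ and
$\eta=-\xi_1-\sum_{k\ge2}(x_k+\xi_k)$. These two linear forms are canonically
conjugate, so they can be completed to symplectic coordinates.

Now let $n=1$ and $1<p<\infty$. The boundary is covered by four copies of the
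chart $\phi(x)=-(1-|x|^p)^{1/p}$ on $(-1,1)$, for which
\[
\phi''(x)=(p-1)|x|^{p-2}(1-|x|^p)^{1/p-2}.
\]
This chart is doubling because $p-2>-1$. In \eqref{PSI} we have
\[
\psi_j''(u)=c_j\,|u+x_j/t_j|^{p-2}(1+o(1))
\]
on compact sets, for constants $c_j>0$. Along a subsequence, $x_j/t_j$
converges or $|x_j/t_j|\to\infty$. So every scaling limit is, up to an affine
function, of the form $c|u-u_0|^p$ or $cu^2$ with $c\ge0$. Proposition
\ref{LOC} applies with $\ecal_*=e_p$. Together with the lower bound, it shows
that the limit is $e_p$ and is finite. \qed

\section{Analyticity of the boundary: Proof of Theorem \ref{ANALYTIC}}
\label{S:AN}

Identify the phase plane with $\C$ by $\zeta=x+i\xi$, and write $dA$ for area.
Fix $\zeta_0\in\partial\Omega$ and a triangle in $\overline\Omega$ with a
vertex at $\zeta_0$. Hypothesis and conclusion are affine invariant, so we may
assume that the angle at $\zeta_0$ is obtuse. Take a small disc in the triangle
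tangent to the two sides through $\zeta_0$, and normalize it to be the unit
disc. Then
\begin{equation}\label{NORM}
\{|\zeta|<1\}\subset\Omega,\qquad|\zeta_0|<\sqrt2 .
\end{equation}
Choose $s_0\ge1$ such that $\ecal(\sqrt s\,\Omega)\le1$ for $s\ge s_0$.

\begin{lem}\label{MOM}
For $k\ge3$, the moments $M_k=\int_{\Omega^c}\zeta^{-k}\,dA$ satisfy
$|M_k|\le Ck\,2^{-k/2}$.
\end{lem}

\begin{proof}
Put $G_k(s)=\int_{\Omega^c}\bar\zeta^ke^{-s|\zeta|^2}dA$. By Fubini's theorem,
\[
M_k=\frac1{(k-1)!}\int_0^\infty s^{k-1}G_k(s)\,ds .
\]
The integral of $\bar\zeta^ke^{-s|\zeta|^2}$ over $\C$ vanishes. So
$|G_k|\le|\Omega|\rho^k$, where $\rho=\sup_\Omega|\zeta|$. The range $s\le s_0$
therefore contributes at most $|\Omega|(s_0\rho)^k/k!$ to $|M_k|$.

For $s\ge s_0$ let $P$ be the positive form of the complement of
$\sqrt s\,\Omega$. Recall from \cite{Fo} that
\[
W_{h_k,h_0}=\frac{(\sqrt2\,\bar\zeta)^k}{\pi\sqrt{k!}}\,e^{-|\zeta|^2},
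\qquad|W_{h_k}|\le\frac1\pi .
\]
By \eqref{NORM}, $P(h_0,h_0)\le e^{-s}$. Also
$P(h_k,h_k)\le1+s|\Omega|/\pi$. Now \eqref{CS} gives
\[
|G_k(s)|\le C\,2^{-k/2}\sqrt{k!}\;s^{-k/2}e^{-s/2}.
\]
So the range $s\ge s_0$ contributes at most $Ck\,\Gamma(k/2)/\sqrt{k!}$. By the
duplication formula, this is at most $C'k\,2^{-k/2}$.
\end{proof}

Consider the Cauchy transform
\[
G(z)=\int_{\Omega^c}\Big(\frac1{\zeta-z}-\frac1\zeta-\frac z{\zeta^2}\Big)
\,dA(\zeta).
\]
It is continuous on $\C$ and satisfies $\bar\partial G=-\pi\one_{\Omega^c}$. On
the unit disc it equals $g(z)=\sum_{k\ge2}M_{k+1}z^k$. By Lemma \ref{MOM}, $g$
is holomorphic on $\Delta=\{|z|<\sqrt2\}$. Since $\Omega\cap\Delta$ is
connected, $G=g$ on $\overline\Omega\cap\Delta$. Hence
\[
S(z)=\bar z+\pi^{-1}\big(G(z)-g(z)\big)
\]
is continuous on $\Delta$, holomorphic on $\Delta\setminus\overline\Omega$, and
equal to $\bar z$ on $\partial\Omega\cap\Delta$.

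Let $\Phi$ map $\{|u|>1\}$ conformally onto $\C\setminus\overline\Omega$. It
extends to a homeomorphism of the closures. Let $u_0=\Phi^{-1}(\zeta_0)$. For
$u$ near $u_0$ with $|u|<1$, define
\[
\Phi(u)=\overline{S(\Phi(1/\bar u))}.
\]
The two definitions agree on the unit circle. By Morera's theorem, $\Phi$ is
holomorphic near $u_0$. If $\Phi'(u_0)=0$, the image of $\{|u|>1\}$ would meet
every open sector with vertex $\zeta_0$. This is impossible, since $\Omega$
contains such a sector. So $\Phi'(u_0)\ne0$, and $\partial\Omega$ is a regular
analytic curve near $\zeta_0$.

It remains to consider the curvature. By Theorem \ref{BODY}, $\Omega$ is
asymptotically parabolic. Suppose that $\phi''$ vanishes at a point $x_0$ in
some chart. By analyticity and strict convexity,
$\phi'(x_0+t)-\phi'(x_0)\sim ct^l$ with $c>0$ and $l\ge3$. The quotient in
\eqref{SYM} at $x=x_0+t$ then tends to $2^l-1\neq1$, a contradiction. \qed

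\appendix
\section{The disc, the parabola and the weighted Airy function}\label{APP}

The facts in this appendix are known; see \cite{HZZ} and
\cite[Chapters 2--4]{Le}. For $|q|<1$, Mehler's formula gives
\[
\sum_Nq^NW_{h_N}(\zeta)=\frac{e^{-\frac{1-q}{1+q}|\zeta|^2}}{\pi(1+q)},\qquad
\sum_Nq^N\Pi_N(y,y)=\frac{e^{-\frac{1-q}{1+q}|y|^2}}{\pi(1-q^2)} .
\]
For $|y|=r$, the integral of the first series over $|\zeta|>r$ is $\pi(1+q)$
times the second. This proves \eqref{DISC}, with $\Pi_{-1}=0$.

For the parabola we may take $\phi(x)=cx^2$ with $c>0$. The quantization of
$\{\xi<cx^2\}$ has kernel
\[
\frac{e^{ictm^2}}{2\pi i(t-i0)},\qquad t=x-y,\quad m=\frac{x+y}2 .
\]
Since $tm^2=\frac13(x^3-y^3)-\frac1{12}t^3$, conjugation by $e^{icx^3/3}$ turns
this operator into a convolution. Substituting $T=it$, we find the Fourier
multiplier
\[
\int\exp\Big(\frac{c\,T^3}{12}-T\xi\Big)\frac{dT}{2\pi i\,T}
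=\Ai_{-1}\big((4/c)^{1/3}\xi\big).
\]
The contour runs up the imaginary axis and passes to the right of $0$. By
\cite[Proposition 4.1]{HZZ}, $\Ai_{-1}(s)>0$ for all real $s$. Hence
$\ecal(\epi\phi)\le1$.

\end{document}
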